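\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\ind}{ind}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Optimally collision-flat universal hash functions and resolvable designs of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimally collision-flat universal hash function with $v$ points and $a$ values can only exist if $a$ divides $v$, and it then has more than $v$ seeds. We prove that $a^{O(1)}v$ seeds suffice for all such $a$ and $v$. This follows from an existence theorem for designs: for every $a\ge2$ and every multiple $v>a$ of $a$, there is a resolvable balanced incomplete block design with block size $v/a$ and $c(v-1)$ parallel classes, where $c\le a^{O(1)}$. Thus Bose's inequality is tight up to a factor which depends only on $a$, and no prime power or other arithmetic hypothesis is needed. The case $a=2$ shows that the design form of the Hadamard conjecture holds up to bounded multiplicity: there is an absolute constant $\mu$ such that a $2$-$(4n-1,2n-1,\mu(n-1))$ design exists for every $n\ge2$. We also obtain mosaics of designs of linear size with arbitrary rational block proportions, and codes of linear length meeting the Plotkin bound over every alphabet.
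\end{abstract}

\section{Introduction}

Consider a function $f:\mc X\times\mc S\to\mc A$ on finite sets. We write $v=\abs{\mc X}$ and $a=\abs{\mc A}$, assume $2\le a<v$, and put
\[
 \varepsilon_0=\frac{v-a}{a(v-1)}.
\]
The function $f$ is an \textit{optimally universal (OU)} hash function if
\begin{enumerate}[label=(OU),leftmargin=6em]
 \item $\abs{\{s:f(x,s)=f(x',s)\}}\le\varepsilon_0\abs{\mc S}$ whenever $x\ne x'$.
\end{enumerate}
It is an \textit{optimally collision-flat universal (OCFU)} hash function if, for every $\alpha\in\mc A$,
\begin{enumerate}[label=(OCFU\arabic*),leftmargin=6em]
 \item $\abs{\{s:f(x,s)=\alpha\}}=\abs{\mc S}/a$ for every $x$,
 \item $\abs{\{s:f(x,s)=f(x',s)=\alpha\}}\le\varepsilon_0\abs{\mc S}/a$ whenever $x\ne x'$.
\end{enumerate}
The elements of $\mc X$ are \textit{points} and those of $\mc S$ are \textit{seeds}. Sarwate \cite{Sarwate} showed that $\varepsilon_0$ cannot be replaced by a smaller number, and Stinson \cite{Stinson} identified OU hash functions with resolvable balanced incomplete block designs (BIBDs). OCFU hash functions were introduced by Wiese and Boche \cite{WB} for privacy amplification. They correspond to the mosaics of BIBDs of Gnilke, Greferath and Pav\v cevi\'c \cite{GGP}. Not all of them come from resolvable designs, as Kr\v cadinac \cite{Krc} has shown.

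The leading question of \cite{WB} is how few seeds are needed. For an OCFU hash function, $a$ must divide $v$, and
\begin{equation}\label{eq:lower}
 \abs{\mc S}\ge\frac{a(v-1)}{a-1}
\end{equation}
by \cite[Corollary 3.8]{WB}. This is the counterpart of Bose's inequality for resolvable designs \cite{Bose}. It is attained if $a$ is a prime power and $v$ is a power of $a$, and also if $a=2$ and $v$ is the order of a Hadamard matrix.

For general parameters, the known constructions are far from \eqref{eq:lower}. The pairwise uniform permutations of Kuperberg, Lovett and Peled \cite{KLP}, applied to a fixed partition of $\mc X$, give $v^{O(1)}$ seeds. For $a=2$, a one-factorization of $K_v$ combined with a Hadamard matrix gives $O(v^2)$. To our knowledge, a linear bound valid for all multiples $v$ of $a$ was not known for any $a$. We prove one for every $a$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $a\ge2$ and every multiple $v>a$ of $a$, there is a positive integer $c\le a^C$ for which the following exist:
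\begin{enumerate}
 \item a resolvable BIBD on $v$ points with block size $v/a$ and $c(v-1)$ parallel classes,
 \item an OU hash function with $v$ points, $a$ values and $c(v-1)$ seeds,
 \item an OCFU hash function with $v$ points, $a$ values and $ac(v-1)$ seeds.
\end{enumerate}
\end{thm}

Hence the minimal seed length of an OCFU hash function is $\log v+O(\log a)$ whenever such a function exists at all. A term of order $\log a$ is unavoidable in general (Lemma \ref{lem:div}). For fixed $a$, the minimal number of seeds is $\Theta(v)$.

If $a=2$ and $4\mid v$, then the theorem with $c=1$ would be the Hadamard conjecture. Two other relaxations of that conjecture have been studied; see \cite{EKLO} for a survey. One enlarges the order: Hadamard matrices of order $2^tv$ exist with $t=O(\log v)$ \cite{Seberry,Craigen,DuJiang}. The other omits rows, and Young \cite{Young} recently found partial Hadamard matrices with $n$ columns and $n-O(n^{3/4})$ rows for all $n$ divisible by $4$. Neither statement provides a design on the prescribed $v$ points, because $v$ pairwise orthogonal rows need not have constant column sums. Theorem \ref{thm:main} keeps the number of points and the block size exact and gives up a constant factor in the index. The constant is very large, and we obtain neither $c=1$ nor every admissible index.

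The proof is a recursion on the digits of $v$. A design on a smaller point set is blown up, the remaining points are attached, and new seeds are added. The difficulty is that $c$ must not grow along the roughly $\log v$ steps, so the old seeds may never be duplicated. Section \ref{sect:prelims} reformulates the problem, Section \ref{sect:packets} provides the new seeds, and Section \ref{sect:construction} carries out the recursion. Consequences are collected in Section \ref{sect:conseq}.

Several ingredients are borrowed. We use the classical generalized conference matrices which extend Paley's construction \cite{Paley}. Reaching a prescribed width by concatenating Paley matrices, with the help of additive prime number theory, is an idea of de Launey and Gordon \cite{dLG}. Harvey and Sahami \cite{HS} handle arbitrary alphabets by using a field of order $1$ modulo $a$ and refilling one exceptional value with fresh randomness. We do the same, but we also use the exceptional positions to create prescribed negative correlations.

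\section{Preliminaries on hash functions and designs}\label{sect:prelims}

A BIBD$(v,k,\lambda)$, or $2$-$(v,k,\lambda)$ design, is a family of $k$-subsets (\textit{blocks}) of a $v$-set such that any two points lie in exactly $\lambda$ blocks. Blocks may be repeated. Each point lies in the same number $r$ of blocks, and $\lambda(v-1)=r(k-1)$. The design is \textit{resolvable} if its blocks can be arranged into partitions of the point set, called \textit{parallel classes}. For a function $f$, let $B_{s,\alpha}=\{x:f(x,s)=\alpha\}$. If $(B_{s,\alpha})_{s\in\mc S}$ is a BIBD for each $\alpha$, then these designs form a \textit{mosaic of BIBDs}.

\begin{lem}[\cite{Stinson}, Theorem 2.1, and \cite{WB}, Theorems 3.7 and 4.1]\label{lem:known}
\leavevmode
\begin{enumerate}
 \item $f$ is OU if and only if the sets $B_{s,\alpha}$ form a resolvable BIBD with block size $v/a$. Its parallel classes are indexed by $\mc S$.
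 \item $f$ is OCFU if and only if it defines a mosaic of BIBDs with block size $v/a$. In every member, $r=\abs{\mc S}/a$.
 \item If $f$ is OU with values in $\mbb Z_a$, then $(x;s,\beta)\mapsto f(x,s)+\beta$, with seed set $\mc S\times\mbb Z_a$, is OCFU.
\end{enumerate}
\end{lem}

It is therefore enough to prove part 2 of Theorem \ref{thm:main}. We first note what divisibility alone requires.

\begin{lem}\label{lem:div}
If an OU hash function has $r$ seeds, or an OCFU hash function has $ar$ seeds, then $k=v/a$ is an integer and $r$ is a multiple of $(v-1)/\gcd(a-1,k-1)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:known}, $k$ is a block size and $v-1$ divides $r(k-1)$. Since $v-1=a(k-1)+(a-1)$, we have $\gcd(v-1,k-1)=\gcd(a-1,k-1)$.
\end{proof}

In particular, an OCFU hash function has at least $a(v-1)$ seeds whenever $a-1$ and $k-1$ are coprime.

From now on $\mc A=\mbb Z_a$, and we also allow $v=a$. We call $f$ \textit{balanced} if every map $f(\cdot,s)$ takes all values equally often. A set $T\subseteq\mc S$ is \textit{uniform} if every map $f(x,\cdot)$ takes all values equally often on $T$. Put $\kappa(\alpha,\beta)=a-1$ if $\alpha=\beta$, and $\kappa(\alpha,\beta)=-1$ otherwise. The \textit{excess} of two points is
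\[
 e(x,x')=\sum_{s\in\mc S}\kappa\bigl(f(x,s),f(x',s)\bigr)
 =a\,\abs{\{s:f(x,s)=f(x',s)\}}-\abs{\mc S}.
\]
Functions on the same point set can be \textit{juxtaposed} by taking the disjoint union of their seed sets. This adds the excesses and preserves balancedness.

A \textit{$c$-array} on $v$ points is a balanced function with $c(v-1)$ seeds in which any two distinct points have excess $-(a-1)c$. Such points collide for exactly $c(v-a)/a=\varepsilon_0\abs{\mc S}$ seeds, so a $c$-array with $v>a$ is an OU hash function. The next lemma will spare us the computation of some excesses.

\begin{lem}\label{lem:completion}
Let $f$ be balanced with $c(v-1)$ seeds, and let $\mc X$ be partitioned into one or more parts. Assume that points from different parts have excess $-(a-1)c$, and that within each part all pairs of distinct points have the same excess. Then $f$ is a $c$-array.
\end{lem}

\begin{proof}
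Balancedness gives $\sum_{x'\in\mc X}e(x,x')=0$, and $e(x,x)=(a-1)c(v-1)$. Let $x$ lie in a part $G$ with $\abs G\ge2$ and common excess $e_G$. Then
\[
 (a-1)c(v-1)+(\abs G-1)e_G-(v-\abs G)(a-1)c=0,
\]
so $e_G=-(a-1)c$.
\end{proof}

\section{Paley packets}\label{sect:packets}

All constants implied by $O(\cdot)$ are absolute. Since $a\ge2$, constant factors can be absorbed into $a^{O(1)}$.

\subsection{Available widths}

We need three published results. Here $\pi(y;m,1)$ is the number of primes $p\le y$ with $p\equiv1\pmod m$.
\begin{enumerate}[label=(N\arabic*)]
 \item (Maynard \cite[Theorem 2]{Maynard}.) There are absolute constants $m_0$ and $\gamma>0$ such that for $m\ge m_0$ and $y\ge m^8$,
 \[
  \pi(y;m,1)\ge\gamma\,\frac{\log m}{\sqrt m}\cdot\frac{y}{\varphi(m)\log y}.
 \]
 \item (Schnirelmann; see \cite[Chapter 7]{Nathanson}.) If $\rho(N)$ is the number of ordered pairs of primes with sum $N$, then $\sum_{N\le y}\rho(N)^2=O(y^3/\log^4y)$ for $y\ge2$.
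 \item (Erd\H os and Graham \cite{EG}.) If $0<b_1<\dots<b_\ell$ are integers with greatest common divisor $1$, then every integer $N\ge2b_\ell^2/\ell$ is a nonnegative integer combination of them.
\end{enumerate}
Let us call $q$ \textit{$n$-admissible} if it is a prime power with $q\equiv1\pmod a$ and $q\ge n$.

\begin{lem}\label{lem:widths}
There is an absolute positive integer $L$ such that for all $a\ge2$ and $n\ge1$,
\begin{enumerate}
 \item some $n$-admissible $q$ satisfies $q+1\le a^Ln$,
 \item every even integer $N\ge a^Ln$ is a sum of numbers $q+1$ with $q$ $n$-admissible, repetitions being allowed.
\end{enumerate}
\end{lem}

\begin{proof}
Applying (N1) to a fixed power of $m$, we find an absolute integer $K$ with
\begin{equation}\label{eq:linnik}
 \pi(y;m,1)\ge\frac{y}{m^K\log y}\qquad\text{for all }m\ge2,\ y\ge m^K.
\end{equation}
In particular, some prime $p\le m^K$ is congruent to $1$ modulo $m$. Its least positive power which is at least $n$ is a prime power $q$ with
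\begin{equation}\label{eq:power}
 q\equiv1\pmod m,\qquad n\le q\le m^Kn.
\end{equation}
The choice $m=a$ proves part 1.

For part 2, we may replace $n$ by $a^{K+3}n$, and so assume $n\ge a^{K+3}$. Put $y=a^{K+3}n\le n^2$. By Chebyshev's bound, the number of primes up to $n$ is at most
\[
 \frac{2n}{\log n}\le\frac{4n}{\log y}\le\frac{y}{2a^K\log y}.
\]
By \eqref{eq:linnik}, the set $Q$ of primes in $(n,y]$ which are congruent to $1$ modulo $a$ has at least $y/(2a^K\log y)$ elements. Let $E=\{q+q'+2:q,q'\in Q\}\subseteq[1,4y]$. The Cauchy--Schwarz inequality and (N2) give
\[
 \abs E\ge\frac{\abs Q^4}{\sum_{N\le2y}\rho(N)^2}\ge\frac y\Delta
 \qquad\text{for some }\Delta=a^{O(1)}.
\]
Hence $D=\gcd E$ is at most $4\Delta$. By (N3), applied to $E/D$, every multiple of $D$ which is at least $32\Delta y$ is a sum of elements of $E$.

Now take $q_0$ from \eqref{eq:power} with $m=aD$. It is $n$-admissible, and $q_0+1\equiv2\pmod D$. Given an even $N$, choose $0\le i<D$ with $i\equiv N/2\pmod D$. Then $D$ divides $N-i(q_0+1)$. So $N$ has the required form as soon as $N\ge32\Delta y+D(q_0+1)$, and this threshold is at most $a^{O(1)}n$.
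\end{proof}

\subsection{Local patterns}

A set $\Pi_n$ of permutations of $\{1,\dots,n\}$ is \textit{pairwise uniform} if a uniformly random member maps any fixed pair of distinct elements to a uniformly random such pair. By \cite[Theorem 1.6]{KLP}, we can fix such a set with $\abs{\Pi_n}\le n^{O(1)}$ for every $n\ge2$. (The full symmetric group would do if one does not care how $c$ depends on $a$.)

With $L$ from Lemma \ref{lem:widths}, put
\begin{equation}\label{eq:params}
 h=a^{L+6},\qquad g=ah^2,\qquad j=g/a^2.
\end{equation}
A \textit{group} is a set $G$ of $g$, $g+a$ or $g+ah$ points, which we identify with $\{1,\dots,\abs G\}$. Thus $a$ divides $\abs G$, and $g\le\abs G\le2g$. Define $\delta\in\mbb Z^{\mc A}$ by $\delta_0=(a-1)j$ and $\delta_\alpha=-j$ for $\alpha\ne0$. Then
\[
 \sum_\alpha\delta_\alpha=0,\qquad\sum_\alpha\delta_\alpha^2=a(a-1)j^2,\qquad\abs{\delta_\alpha}\le g/a.
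\]
For every group $G$ and every \textit{mode} $\sigma\in\{0,+1,-1\}$, fix a map $w_G^\sigma:G\to\mbb Z_a$ which takes each value $\alpha$ exactly $\abs G/a+\sigma\delta_\alpha$ times.

Let $\Omega=\Pi_g\times\Pi_{g+a}\times\Pi_{g+ah}$. For $\omega\in\Omega$ and $x\in G$, we write $w_G^\sigma(x,\omega)$ for the value of $w_G^\sigma$ at the image of $x$ under the component of $\omega$ of degree $\abs G$. If $\omega$ is uniformly random, then
\begin{enumerate}[label=(P\arabic*)]
 \item for every $x\in G$, the event $w_G^\sigma(x,\omega)=\alpha$ has probability $1/a+\sigma\delta_\alpha/\abs G$,
 \item the probability that $w_G^\sigma(x,\omega)=w_G^\sigma(x',\omega)$ is the same for all distinct $x,x'\in G$.
\end{enumerate}
Finally, we set $M=a\abs\Omega^3$.

\subsection{Definition and properties of packets}

Let $q\equiv1\pmod a$ be a prime power, and let $\ind:\mbb F_q^*\to\mbb Z_a$ be a surjective homomorphism. Let $P\subset\mbb F_q^2$ contain one nonzero vector from each of the $q+1$ one-dimensional subspaces. For distinct $p,z\in P$, put $t(p,z)=\ind\det(p,z)$. The following is the familiar property of generalized conference matrices.

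\begin{lem}\label{lem:paley}
Let $p,p'\in P$ be distinct. As $z$ runs through $P\setminus\{p,p'\}$, the difference $t(p,z)-t(p',z)$ takes all values in $\mbb Z_a$ equally often.
\end{lem}

\begin{proof}
If $z=\xi p+\eta p'$, then $\det(p,z)/\det(p',z)=-\eta/\xi$. This ratio runs through $\mbb F_q^*$ exactly once.
\end{proof}

Assume now that the point set is partitioned into at most $q+1$ groups. Assign distinct vectors $p_G\in P$ to them; we call $p_G$ the \textit{hole} of $G$. We may single out one group as the \textit{center}, and some of the other groups as its \textit{partners}. If we choose no center, there are no partners either, and the packet is called \textit{plain}.

The \textit{packet of width $q+1$} determined by these data is the function whose $M(q+1)$ seeds are the tuples
\[
 s=(z,\tau,\omega_1,\omega_2,\omega_3)\in P\times\mbb Z_a\times\Omega^3
\]
and whose value at a point $x$ of the group $G$ is
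\[
 f(x,s)=\tau+
 \begin{cases}
  w_G^{\sigma}(x,\omega_1)&\text{if $G$ is the center},\\
  w_G^{-\sigma}(x,\omega_2)&\text{if $G$ is not the center and $z=p_G$},\\
  w_G^{0}(x,\omega_3)+t(p_G,z)&\text{otherwise}.
 \end{cases}
\]
Here $\sigma=1$ if $z$ is the hole of a partner, and $\sigma=0$ if it is not.

\begin{lem}\label{lem:packet}
Every packet has the following properties.
\begin{enumerate}
 \item It is balanced, and its seed set is a disjoint union of uniform sets of size $a$.
 \item Within each group, all pairs of distinct points have the same excess.
 \item Let $x\in G$ and $x'\in G'$ with $G\ne G'$. If one of these groups is the center and the other is a partner, then
 \[
  e(x,x')=-\frac{(a-1)Mg^2}{a^2\abs G\abs{G'}}.
 \]
 Otherwise $e(x,x')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma=0$, every group takes all values equally often. If $\sigma=1$, the only exceptions are the center and one partner. Their deviations are $\delta$ and $-\delta$, both shifted by $\tau$, so they cancel. Thus the packet is balanced. Varying only $\tau$ gives the uniform sets. Part 2 follows from (P2), applied for each fixed $(z,\tau)$.

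For part 3, we divide the seeds into two kinds. A seed is of the first kind if neither $G$ nor $G'$ is the center and $z\notin\{p_G,p_{G'}\}$. Fix $\tau$ and the $\omega_i$, and let $z$ vary over these positions. Then $f(x,s)-f(x',s)$ differs from $t(p_G,z)-t(p_{G'},z)$ by a constant. By Lemma \ref{lem:paley}, the seeds of the first kind contribute $0$ to the excess.

For all other seeds, $G$ and $G'$ fall under different cases of the definition, so they use different $\omega_i$. For fixed $(z,\tau)$ and random $\omega_1,\omega_2,\omega_3$, the values at $x$ and $x'$ are therefore independent. If their distributions are $\nu$ and $\nu'$, the mean of $\kappa$ is $a\sum_\alpha\nu(\alpha)\nu'(\alpha)-1$. By (P1), this vanishes if one of the two groups is in mode $0$. The only remaining case is that one group is the center, the other is a partner, and $z$ is the hole of this partner. Then the mean is
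\[
 a\sum_\alpha\left(\frac1a+\frac{\delta_\alpha}{\abs G}\right)\left(\frac1a-\frac{\delta_\alpha}{\abs{G'}}\right)-1
 =-\frac{a^2(a-1)j^2}{\abs G\abs{G'}}
 =-\frac{(a-1)g^2}{a^2\abs G\abs{G'}},
\]
and exactly $M$ seeds have this value of $z$.
\end{proof}

\section{Construction of the hash functions}\label{sect:construction}

By Lemma \ref{lem:widths}, we can fix a $3h$-admissible $q_1$ with $q_1+1\le3a^Lh$. Put
\[
 R=M(q_1+1),\qquad c_0=2ag^2R.
\]
These numbers depend only on $a$, and they are at most $a^{O(1)}$. We call a function \textit{split} if its seed set can be partitioned into $R$ uniform sets of equal size. This is the invariant which allows us to attach new points without duplicating old seeds.

\subsection{The recursive step}

\begin{prop}\label{prop:step}
Let $v\ge6hg$ be a multiple of $a$. Then there is a multiple $u$ of $a$ with $a\le u<v$ such that the following holds for every positive multiple $c$ of $c_0$: if there is a split $c$-array on $u$ points, then there is a split $c$-array on $v$ points.
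\end{prop}

\begin{proof}
\textit{The groups.} Write $v/a=nh^2+d_1h+d_0$ with $0\le d_0,d_1<h$, so that
\[
 v=ng+d_1ah+d_0a,\qquad n\ge6h.
\]
Partition the $v$ points into $n$ groups: $d_0$ of size $g+a$, $d_1$ of size $g+ah$, and the others of size $g$. Let $u$ be the largest multiple of $a$ not exceeding $n-d_0-d_1$. We declare $u$ of the groups of size $g$ to be \textit{main} groups. The remaining groups $G_1,\dots,G_m$ are \textit{spare}. We have $m<2h+a\le3h$, and hence $a\le u<v$.

Let $f_0$ be a split $c$-array whose $u$ points are the main groups. We obtain the new function by juxtaposing three parts.

\medskip
\textit{First part: the old seeds.} Let $f_1$ be a plain packet of width $q_1+1$ on the union of the spare groups, which exists because $m\le q_1$. Its seed set $\Lambda$ has $R$ elements. (If $m=0$, then $f_1$ has no points, but we keep the set $\Lambda$.) Since $f_0$ is split, its $c(u-1)$ seeds can be partitioned into uniform sets $S_\lambda$ of equal size, indexed by $\lambda\in\Lambda$. For $s\in S_\lambda$, define
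\[
 f(x,s)=
 \begin{cases}
  f_0(G,s)&\text{if $x$ lies in the main group $G$},\\
  f_1(x,\lambda)&\text{if $x$ lies in a spare group}.
 \end{cases}
\]
This part is balanced, since $f_0$ and $f_1$ are balanced and the main groups have equal size. Its excesses are as follows.
\begin{itemize}
 \item Points from different main groups have excess $-(a-1)c$.
 \item A point of a main group and a point of a spare group have excess $0$. Indeed, on each $S_\lambda$ the value of the former is equidistributed and that of the latter is constant.
 \item Points from different spare groups have excess $0$, by Lemma \ref{lem:packet}.
 \item Within each group, all pairs of distinct points have the same excess. This is clear for a main group, and it follows from Lemma \ref{lem:packet} for a spare group.
\end{itemize}

\textit{Second part: packets with a center.} Choose an $n$-admissible $q$ with $q+1\le a^Ln$. For each $i=1,\dots,m$, take $4a^2c/M$ packets of width $q+1$ on all $v$ points, each with center $G_i$. Every group $G$ which is either main or one of $G_1,\dots,G_{i-1}$ is made a partner in exactly
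\[
 \frac{a^2c\,\abs{G_i}\abs G}{Mg^2}
\]
of these packets, and there are no other partners. This number is an integer because $Mg^2$ divides $c$. It is at most $4a^2c/M$ because groups have at most $2g$ points.

Each pair of distinct groups which contains a spare group is treated for exactly one $i$. By Lemma \ref{lem:packet}, the second part contributes the excess $-(a-1)c$ to points from two such groups, and $0$ to points from different main groups. It has $4a^2cm(q+1)$ seeds.

\medskip
\textit{Third part: plain packets.} To reach a total of $c(v-1)$ seeds, we still need $cW$ seeds, where
\[
 W=v-u-4a^2m(q+1).
\]
By \eqref{eq:params}, we have $v-u\ge(g-1)n\ge h^2n$ and $h\ge16a^{L+2}$. Therefore
\[
 W\ge\bigl(h^2-12a^{L+2}h\bigr)n\ge a^Ln.
\]
As $2M$ divides $c$, the integer $cW/M$ is even and at least $a^Ln$. By Lemma \ref{lem:widths}, it is a sum of numbers $q'+1$ with $q'$ $n$-admissible. For each summand, add a plain packet of width $q'+1$ on all $v$ points. These packets have $cW$ seeds in total, and they contribute nothing to the excess of points from different groups.

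\medskip
\textit{The result is a $c$-array.} The juxtaposition of the three parts is balanced and has $c(v-1)$ seeds. Points from different groups have excess $-(a-1)c$. Within each group, all pairs of distinct points have the same excess, since this holds for each part. So Lemma \ref{lem:completion} applies.

\medskip
\textit{The result is split.} Partition $\Lambda$ into the $R/a$ sets of size $a$ on which only the coordinate $\tau$ varies. For each such set, let $T$ be the union of the corresponding $S_\lambda$. A point of a main group is equidistributed on each $S_\lambda$. A point of a spare group is constant on each $S_\lambda$, and it takes $a$ different values on the $a$ sets which make up $T$. Hence $T$ is uniform for the new function. Moreover,
\[
 \abs T=\frac{ac(u-1)}R\le\frac{c(v-1)}R,
\]
because $v\ge gu\ge au$. Both sides are multiples of $a$, since $aR$ divides $c$.

Place the $R/a$ sets $T$ in different classes among $R$ initially empty classes. By Lemma \ref{lem:packet}, all remaining seeds come in uniform sets of size $a$. Use these to fill every class up to size $c(v-1)/R$. This gives $R$ uniform classes of equal size.
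\end{proof}

\subsection{Proof of the main theorem}

\begin{lem}\label{lem:base}
Let $u$ be a positive multiple of $a$, and let $c=c_0\abs{\Pi_u}$. Then there is a split $c$-array on $u$ points.
\end{lem}

\begin{proof}
Let $w:\{1,\dots,u\}\to\mbb Z_a$ take all values equally often. The function $(x;\pi,\tau)\mapsto w(\pi(x))+\tau$ with seed set $\Pi_u\times\mbb Z_a$ is balanced, and all pairs of distinct points have the same excess. Juxtapose $c_0(u-1)/a$ copies of it. The result has $c(u-1)$ seeds, so it is a $c$-array by Lemma \ref{lem:completion}, applied with a single part. Its seed set is a disjoint union of uniform sets of size $a$, and $a$ divides $c(u-1)/R$. Hence it is split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Starting from $v$, pass repeatedly to the smaller number supplied by Proposition \ref{prop:step}, until a positive multiple $u_0<6hg$ of $a$ is reached. This sequence does not depend on $c$. Now put $c=c_0\abs{\Pi_{u_0}}$, which is at most $a^{O(1)}$. Lemma \ref{lem:base} gives a split $c$-array on $u_0$ points. Applying Proposition \ref{prop:step} along the sequence in reverse order gives a $c$-array on $v$ points, with the same $c$. This is an OU hash function with $c(v-1)$ seeds. The other two assertions follow from Lemma \ref{lem:known}.
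\end{proof}

\begin{rem}\label{rem:uniform}
Juxtaposing copies of a $c$-array gives a $c'$-array for every multiple $c'$ of $c$. So $c$ can be made independent of $v$, for instance $c=\lfloor a^C\rfloor!$, at the cost of the polynomial dependence on $a$.
\end{rem}

\section{Consequences}\label{sect:conseq}

\subsection{Hadamard designs and affine parameters}

The Hadamard conjecture is equivalent to the existence of a $2$-$(4n-1,2n-1,n-1)$ design for every $n\ge2$.

\begin{cor}\label{cor:hadamard}
There is an absolute constant $\mu$ such that a $2$-$(4n-1,2n-1,\mu(n-1))$ design exists for every $n\ge2$.
\end{cor}

\begin{proof}
By Remark \ref{rem:uniform} with $a=2$, there is a $\mu$ such that a $\mu$-array $f$ on $4n$ points exists for every $n$. Fix a point $\infty$, and associate with each seed $s$ the block $\{x\ne\infty:f(x,s)=f(\infty,s)\}$ of size $2n-1$. Suppose that two distinct points $x,x'\ne\infty$ lie in $\lambda$ of these blocks.

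Among three binary values, either all three pairs agree or exactly one does. Every pair of points collides for $\mu(2n-1)$ of the $\mu(4n-1)$ seeds. Counting the collisions within $\{x,x',\infty\}$ gives $3\mu(2n-1)=\mu(4n-1)+2\lambda$, and so $\lambda=\mu(n-1)$.
\end{proof}

More generally, an affine design with $a$ blocks in each parallel class has $(v-1)/(a-1)$ parallel classes. Theorem \ref{thm:main} realizes every such parameter set with its index multiplied by $c(a-1)$. This factor is bounded in terms of $a$ alone, whether or not the affine design itself exists.

\subsection{Inhomogeneous mosaics and codes}

Mosaics whose members have different block sizes were asked for in \cite{GGP}, and a first small example was found in \cite{Krc}. We obtain them with arbitrary rational proportions and with a number of blocks which is optimal, by Fisher's inequality, up to a factor independent of $v$.

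\begin{cor}
Let $a=m_1+\dots+m_\ell$ with $\ell\ge2$ positive integers $m_i$, and let $v>a$ be a multiple of $a$. Then there is a mosaic of BIBDs on $v$ points, with at most $a^{O(1)}v$ seeds, whose $i$-th member has block size $m_iv/a$.
\end{cor}

\begin{proof}
Let $f$ be the OU hash function from Theorem \ref{thm:main}. It has $r=c(v-1)$ seeds, and any two points collide for the same number $\lambda$ of them. Let $\Pi_a$ act on the value set, and let $\psi:\mbb Z_a\to\{1,\dots,\ell\}$ take the value $i$ exactly $m_i$ times. Consider the function $(x;s,\pi)\mapsto\psi(\pi(f(x,s)))$ with $\pi\in\Pi_a$. Each of its blocks of value $i$ has $m_iv/a$ points, and any two points lie in
\[
 \abs{\Pi_a}\left(\lambda\,\frac{m_i}a+(r-\lambda)\frac{m_i(m_i-1)}{a(a-1)}\right)
\]
of these blocks.
\end{proof}

The Plotkin bound says that an $a$-ary code of length $n$ and minimum distance $d>(a-1)n/a$ has at most $ad/(ad-(a-1)n)$ words. Its connection with resolvable designs is due to Semakov and Zinoviev \cite{SZ}.

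\begin{cor}
For every $a\ge2$ and every multiple $v>a$ of $a$, there is an $a$-ary code with $v$ words and length at most $a^{O(1)}v$ which meets the Plotkin bound with equality.
\end{cor}

\begin{proof}
The words $f(x,\cdot)$ of a $c$-array have length $n=c(v-1)$ and mutual distance $d=cv(a-1)/a$. Hence $ad/(ad-(a-1)n)=v$.
\end{proof}

\subsection{Privacy amplification}

Let $X$ be a random point, let $Z$ be the observation of an adversary, and let $S$ be a uniformly distributed seed independent of $(X,Z)$. Suppose that $\sum_zp_Z(z)\sum_xp_{X\mid Z}(x\mid z)^2\le2^{-H}$. For an OCFU hash function $f$, Theorem 5.1 of \cite{WB} with $\varepsilon=\varepsilon_0$ states that the key $A=f(X,S)$ is uniformly distributed and satisfies
\[
 \max_{\alpha,\alpha'}\lVert p_{ZS\mid A=\alpha}-p_{ZS\mid A=\alpha'}\rVert_1
 \le2\left(\frac{(a-1)(v2^{-H}-1)}{v-1}\right)^{1/2}.
\]
The right-hand side vanishes for $H=\log_2v$. By Theorem \ref{thm:main}, this guarantee is available for all $v$ and all divisors $a$ of $v$ with $2\le a<v$, using a seed of $\log_2v+O(\log a)$ bits. By \eqref{eq:lower}, no OCFU hash function can save more than $O(\log a)$ of these bits.

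\section{Open questions}

Our designs have a number of parallel classes which is a multiple of $c(v-1)$. Does every number of parallel classes which is permitted by the congruence conditions and exceeds $a^{O(1)}v$ occur? For $a=2$, this would show that only a bounded number of multiples of each Hadamard parameter set can fail to exist.

Can $c$ be bounded independently of $a$? For $v=a^2$, this is related to the problem of finding small quasimultiples of affine planes of arbitrary order, studied by Jungnickel \cite{Jungnickel}. Our method gives nothing new in that range. It also leaves open whether BIBDs of linear size exist for all admissible parameters in which $k/v$ is bounded away from $0$ and $1$ but has a large denominator.

Finally, we have not tried to optimize $C$ or to analyze the cost of evaluating the hash functions. Both would matter for a practical use in privacy amplification.

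\end{document}
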